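\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\EE}{\widetilde{\mathrm E}(2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Embedded and non-embedded spheres in metric Lie groups}
\author{Claude}
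\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a metric Lie group diffeomorphic to $\R^3$, and consider the spheres
in $X$ whose left invariant Gauss map is a diffeomorphism. We prove that
Alexandrov embeddedness implies embeddedness for these spheres exactly when $X$
admits an algebraic open book decomposition. In the other semidirect products we
find the optimal height up to which the implication holds. Outside $\R^3$ and
$\Hy^3$ the Alexandrov hypothesis cannot be dropped, which corrects a theorem of
Meeks, Mira and P\'erez. In each group without an open book decomposition, we
prove that constant mean curvature spheres are embedded in an explicit range of
mean curvatures. For an explicit open set of metrics on $\SL$, this range
contains all the spheres.
\end{abstract}

\maketitle

\section{Introduction.}

A \emph{metric Lie group} is a simply connected three-dimensional Lie group $X$
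with a left invariant metric. Together with the products $\Sp^2(\kappa)\times\R$,
these spaces exhaust the simply connected homogeneous three-manifolds. We deal
with those diffeomorphic to $\R^3$, and we ask when a sphere immersed in one of
them is embedded. Tangent vectors to $X$ are identified with elements of the Lie
algebra $\mathfrak g$ by left translation.

\begin{definition}
The \emph{left invariant Gauss map} of an oriented immersion
$f\colon S\looparrowright X$ is its unit normal, seen as a map
$G\colon S\to\Sp^2\subset\mathfrak g$. We call $f$ a \emph{Gauss sphere} if $G$
is a diffeomorphism. We call $f$ \emph{Alexandrov embedded} if it extends to an
immersion of a compact three-manifold with boundary $S$.
\end{definition}

Neither property depends on the left invariant metric. By Hadamard's theorem,
Gauss spheres in $\R^3$ are convex. Meeks, Mira and P\'erez state
in~\cite[Theorem~1.2]{MMP} that Gauss spheres are embedded whenever $X$ admits an
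\emph{algebraic open book decomposition} (see Subsection~\ref{ss:semi}). They ask
in~\cite[Remark~3.7]{MMP} whether this holds in every $X$ diffeomorphic to $\R^3$.

Their statement needs a further hypothesis. In exponential coordinates on the
Heisenberg group $\mathrm{Nil}_3$, which has such a decomposition, the map
\begin{equation}\label{eq:nil}
\Sp^2\ni(x,y,t)\longmapsto\big(x,\,y,\,(t-2t^3)/14\big)
\end{equation}
is a Gauss sphere with a circle of double points; see Example~\ref{ex:nil} and
Remark~\ref{rem:gap}. Our first theorem corrects the statement, proves its
converse, extends it in sharp form to all semidirect products, and answers the
question.

\begin{theorem}\label{thm:A}
Let $X$ be a metric Lie group diffeomorphic to $\R^3$.
\begin{enumerate}[(1)]
\item All Gauss spheres in $X$ are embedded if and only if $X$ is isomorphic to
$\R^3$ or to $\Hy^3$.
\item All Alexandrov embedded Gauss spheres in $X$ are embedded if and only if
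$X$ admits an algebraic open book decomposition.
\item Let $X=\R^2\rtimes_A\R$, where $A$ has eigenvalues $\alpha\pm i\beta$ with
$\beta>0$. Then every Alexandrov embedded Gauss sphere contained in a slab
$\R^2\times[z_0,z_0+2\pi/\beta]$ is embedded. This fails in every wider slab.
\end{enumerate}
\end{theorem}

The question comes from the conjecture that constant mean curvature spheres in a
homogeneous manifold diffeomorphic to $\R^3$ are
embedded~\cite[Remark~1.4]{MMP}. These spheres are Alexandrov embedded Gauss
spheres, by work of Meeks, Mira, P\'erez and Ros~\cite{MMPR1,MMPR2}. Item~(2)
shows that these two properties do not suffice in the groups with no open book
decomposition, which are $\EE$, $\SL$ and the non-unimodular groups with Milnor
invariant $D>1$. Our second theorem reaches these groups by using the mean
curvature as well.

A left invariant metric on $\SL$ is determined by its structure constants
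$c_1\geq c_2>0>c_3$ (Subsection~\ref{ss:sl}). Let $\Lambda\in(0,2\pi)$ be the
length of the curve
$\{\nu\in\Sp^2: c_1\nu_1^2+c_2\nu_2^2+c_3\nu_3^2=0,\ \nu_3>0\}$, and let
\[
T=\int_0^{2\pi}\big(c_1c_2-c_2c_3\cos^2s-c_1c_3\sin^2s\big)^{-1/2}\,ds .
\]

\begin{theorem}\label{thm:B}
A sphere of constant mean curvature $H>0$ in a metric Lie group $X$ is embedded
in each of the following cases.
\begin{enumerate}[(1)]
\item $X$ admits an algebraic open book decomposition.
\item $X=\R^2\rtimes_A\R$ is $\EE$, scaled so that $\det A=1$, and $H\geq1/\pi$.
\item $X=\R^2\rtimes_A\R$ is non-unimodular, scaled so that $\tr A=2$, with
$D=\det A>1$, and $H\geq\coth\big(\pi/\sqrt{D-1}\big)$.
\item $X$ is $\SL$ and $HT\geq2\cos(\Lambda/2)$.
\end{enumerate}
\end{theorem}

We will also see that every constant mean curvature sphere in $\SL$ satisfies
$HT>2\sin(\Lambda/4)$. This gives the following consequence.

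\begin{corollary}\label{cor}
Let $X$ be $\SL$ with a left invariant metric such that $\Lambda\geq2\pi/3$; this
holds whenever $3|c_3|\geq\min\{c_1,c_2\}$. Then every constant mean curvature
sphere in $X$ is embedded.
\end{corollary}

To our knowledge, the earlier results on the conjecture are these.
\begin{enumerate}[(1)]
\item When the isometry group has dimension $4$ or $6$, the spheres are
rotational, by the theorems of Hopf and of Abresch and Rosenberg~\cite{AR}, and
they are embedded. Espinar and Mira~\cite{EM} recently showed that in
$\mathrm{Nil}_3$ they are isoperimetric.
\item The standard metric of $\mathrm{Sol}_3$ was treated by Daniel and
Mira~\cite{DM} and Meeks~\cite{Me}.
\item In any $X$ the spheres are embedded once $H$ exceeds a constant, which is
not explicit~\cite{MMPR1,MMPR2}.
\item Case~(1) of Theorem~\ref{thm:B} is \cite[Corollary~1.3]{MMP} combined
with~\cite{MMPR2}. We claim no novelty for it. We include a proof because that
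corollary was deduced from~\cite[Theorem~1.2]{MMP}.
\end{enumerate}

\begin{remark}\label{rem:open}
We do not prove the whole conjecture. The ranges not covered here are
$0<H<1/\pi$ in $\EE$, $1<H<\coth(\pi/\sqrt{D-1})$ in the non-unimodular groups,
and $2\sin(\Lambda/4)<HT<2\cos(\Lambda/2)$ in $\SL$. For $1<D\leq2$, the second
range is contained in $(1,1.004)$.
\end{remark}

Section~\ref{sec:back} collects background material. We prove the embeddedness
statements for semidirect products in Section~\ref{sec:semi} and for $\SL$ in
Section~\ref{sec:sl}. Section~\ref{sec:ex} contains the examples. Slicing a
sphere by cosets of a subgroup, and passing between groups by degeneration, are
ideas from~\cite{MMP}. Deforming in $H$ and comparing with invariant surfaces are
methods of~\cite{DM,MMPR1,MMPR2}. The role of arcs that turn by $-\pi$ goes back
to Kaplan's univalence criterion~\cite{Ka}.

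\section{Metric Lie groups and the left invariant Gauss map.}\label{sec:back}

A metric Lie group diffeomorphic to $\R^3$ is either a semidirect product with
its canonical metric, or $\SL$ with a left invariant metric; see~\cite{MP,Mi}.

\subsection{Semidirect products.}\label{ss:semi}
For a real $2\times2$ matrix $A$, the group $\R^2\rtimes_A\R$ has the product
$(\mathbf p,z)(\mathbf p',z')=(\mathbf p+e^{zA}\mathbf p',z+z')$. The canonical
metric makes the standard basis $E_1,E_2,E_3$ of $\mathfrak g=\R^2\times\R$
orthonormal. The ideal $\R^2$ is abelian, and $[E_3,U]=AU$ for $U\in\R^2$. The
group $\Hy^3$ corresponds to $A=I_2$.

An algebraic open book decomposition consists of a one-parameter subgroup $\Gamma$
and a family of two-dimensional subgroups through $\Gamma$ whose halves foliate
$X-\Gamma$. By~\cite[Theorem~3.6]{MP} (see also~\cite[Proposition~2.7]{MMP}), one
exists if and only if $X$ is a semidirect product whose matrix $A$ has real
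eigenvalues. The eigenvalues of $A$ are $\pm i$ in case~(2) of
Theorem~\ref{thm:B}, and $1\pm i\sqrt{D-1}$ in case~(3).

\subsection{The group $\SL$.}\label{ss:sl}
In a suitable orthonormal basis, $[U,V]=L(U\times V)$ with
$L=\operatorname{diag}(c_1,c_2,c_3)$ and $c_1\geq c_2>0>c_3$. For $s\in\R$ put
\[
u(s)=\Big(\frac{\cos s}{\sqrt{c_1}},\frac{\sin s}{\sqrt{c_2}},
\frac1{\sqrt{|c_3|}}\Big),\quad k=Lu,\quad n=\frac u{|u|},\quad
a=\sqrt{|c_1c_2c_3|}\,|u|.
\]
Then $\ip uk=\ip{u'}k=\ip u{k'}=0$, $\ip{u'}{k'}=1$ and $k\times k'=a\,n$. Let
$\hat k=k/|k|$ and $m=n\times\hat k$. These relations show that $(\hat k,m,n)$ is
a positive orthonormal frame, and that
\begin{equation}\label{eq:frame}
\hat k'=\kappa m,\qquad m'=-\kappa\hat k-\omega n,\qquad n'=\omega m,
\end{equation}
where $\kappa=a/|k|^2$ and $a\omega=|k|/|u|$. They also give
\begin{equation}\label{eq:L}
\ip n{Ln}=\ip m{Ln}=0,\qquad \ip m{Lm}=a\kappa .
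\end{equation}
The functions $a$ and $\omega$ are even and $\pi$-periodic, and
\[
T=\int_0^{2\pi}\frac{ds}{a},\qquad \Lambda=\int_0^{2\pi}\omega\,ds .
\]
The curve $n(s)$ bounds the convex disk
$\mathcal C=\{\nu\in\Sp^2:\ip\nu{k(s)}\leq0\text{ for all }s\}$, which lies in an
open hemisphere.

The rays $\R_+k(s)$ form one nappe of the nilpotent cone of $\mathfrak g$. The
adjoint action on this circle of rays lifts to an action $(x,s)\mapsto x\cdot s$
of $X$ on $\R$, which commutes with $s\mapsto s+2\pi$. The velocity of
$\exp(tU)\cdot s$ at $t=0$ is $\ip{[U,k]}{u'}=a\ip Un$. Hence
$\Pi_s(x)=x\cdot s$ satisfies
\begin{equation}\label{eq:dPi}
d\Pi_s=j\,a\,\ip{n(s)}{\cdot},\qquad j=\partial_s(x\cdot s)>0 .
\end{equation}
The level sets of $\Pi_s$ are the left cosets of the stabilizer $P_s$ of $s$,
a connected subgroup with Lie algebra $n(s)^\perp$. We model $P_s$ on a
half-plane, on which it acts by translations and homotheties.

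\subsection{The differential of the Gauss map.}
Let $f\colon S\looparrowright X$ be an oriented surface, and let $H$ be its mean
curvature with respect to $-G$. On the tangent plane $G^\perp$ define
$B(U,V)=\ip{dG(U)}V$. Then
\[
B(U,V)-B(V,U)=\ip G{[U,V]},\qquad \tr B=2H+\tr\ad_G .
\]
The first identity follows by differentiating $\ip G{f^{-1}df}=0$ and using the
Maurer--Cartan equation. The second holds because a left invariant field $U$ has
divergence $-\tr\ad_U$. For an orthonormal tangent basis $e_1,e_2$, write
$b_{il}=B(e_i,e_l)$ and $\tau=\ip G{[e_1,e_2]}$. Eliminating $b_{21}$ and
$b_{22}$ from $\det B$, we get
\begin{equation}\label{eq:key}
(2H+\tr\ad_G)\,b_{11}+\tau\,b_{12}=\det B+b_{11}^2+b_{12}^2 .
\end{equation}

Let $(\Pi,n)$ stand for $(z,E_3)$ in a semidirect product, and for
$(\Pi_s,n(s))$ in $\SL$. The next lemma is essentially~\cite[Lemma~3.1]{MMP}.

\begin{lemma}\label{lem:trans}
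If $f$ is a Gauss sphere, then the only critical points of $\Pi\circ f$ are a
nondegenerate maximum and a nondegenerate minimum. Orient $S$ so that $G=n$ at
the maximum. Then $B$ is positive definite at both points, and $\det B>0$ on $S$.
\end{lemma}

\begin{proof}
The critical points are the two points where $G=\pm n$. Near them,
$d(\Pi\circ f)$ is a positive multiple of $\ip{n\mp G}{f^{-1}df}$, so the Hessian
is a positive multiple of $\mp B$. The lemma follows because $\det B$ never
vanishes.
\end{proof}

We always use this orientation, which in $\SL$ is independent of $s$ by
continuity. If $H$ is constant, the lemma gives $2H>|\tr\ad_n|$.

The regular level sets of $\Pi\circ f$ are connected closed curves, which we call
\emph{slices}. Orient them by $e_1=n\times G/|n\times G|$, and put
$e_2=G\times e_1$. Let $\vartheta$ and $\varphi$ be the longitude and latitude of
$G$ about the axis $n$. Along a slice parameterized by arc length,
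\begin{equation}\label{eq:slice}
b_{11}=\vartheta'\cos\varphi,\qquad b_{12}=\varphi' .
\end{equation}
The \emph{turning} of an arc of a slice is the increment of $\vartheta$ along it.
A whole slice has turning $2\pi$, as one sees near the maximum. A turning that is
a multiple of $\pi$ agrees with the Euclidean turning of the arc in the plane
$\R^2\times\{z\}$ or in the half-plane $P_s$, because the two tangent directions
differ by a fixed orientation-preserving linear map.

\begin{definition}
A \emph{hook} is an arc of a slice with turning $-\pi$.
\end{definition}

\subsection{Constant mean curvature spheres.}
We will use the following result; see Theorems~1.1 and~1.2 of~\cite{MMPR2}, and
Proposition~3.4 there with its proof.

\begin{theorem}[Meeks, Mira, P\'erez, Ros]\label{thm:mmpr}
Let $X$ be a metric Lie group diffeomorphic to $\R^3$, with Cheeger constant
$\Ch(X)$. A sphere of constant mean curvature $H\geq0$ exists in $X$ if and only
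if $H>\Ch(X)/2$. It is unique up to left translation, and it is an Alexandrov
embedded Gauss sphere. These spheres form an analytic family parameterized by
$H$, and they are embedded for large $H$.
\end{theorem}

\section{Hooks and embeddedness in semidirect products.}\label{sec:semi}

The goal of this section is Theorem~\ref{thm:semi}. We start with a lemma on
plane curves.

\begin{lemma}\label{lem:plane}
\begin{enumerate}[(1)]
\item Let simple counterclockwise curves $\gamma_l$ converge smoothly to a
regular closed curve that is not simple. Then, for large $l$, there are segments
with lengths tending to $0$ that meet $\gamma_l$ orthogonally at both ends and
nowhere else. If such a segment lies outside $\gamma_l$, its ends bound an arc of
$\gamma_l$ with turning $-\pi$. If it lies inside, both arcs have turning $\pi$.
\item Let $\gamma_t$, $t\in[0,1]$, be a smooth family of regular closed curves,
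with $\gamma_0$ simple and counterclockwise. Suppose that no $\gamma_t$ has a
subarc of turning $\pi$ whose ends have the same image. Then the family extends
to a smooth family of immersions of the disk.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a complete flat surface bounded by one of these curves. By the usual
cut locus argument, if the injectivity radius of its boundary is less than the
focal distance, then the surface contains a segment of twice that length which is
orthogonal to the boundary at both ends. In both items the focal distances are
bounded below.

In (1), the inner and outer injectivity radii cannot both stay bounded below
along a subsequence, since the limit curve would then be simple. This gives the
segments. The turnings come from the Gauss--Bonnet formula, applied to the disks
that a segment cuts off.

In (2), an immersed disk bounded by $\gamma_t$ can be deformed inside a boundary
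collar so as to follow the family. The time for which this is possible depends
only on the family and on the width of the collar. So the extension can stop only
if the injectivity radii tend to $0$. In that case the short segments cut off
arcs of turning $\pi$, and a limit of these arcs contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:hook}
An Alexandrov embedded Gauss sphere in $\R^2\rtimes_A\R$ with no hooks is
embedded.
\end{lemma}

\begin{proof}
Suppose it is not embedded. The slices near the maximum of $z$ are simple, so
there is a highest slice that is not simple, say at height $z_*$. Let $F$ be the
immersion that extends $f$. For $z$ slightly above $z_*$, the set
$F^{-1}(\R^2\times\{z\})$ is a compact surface immersed in a plane, bounded by a
simple curve. Counting preimages by the winding number, we see that $F$ maps it
bijectively onto the disk enclosed by that curve. Since $f$ is transverse to
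$\R^2\times\{z_*\}$, these surfaces have boundary collars of uniform width as
$z\searrow z_*$. Hence the segments of Lemma~\ref{lem:plane}(1) lie outside the
slices, and they produce hooks.
\end{proof}

Suppose that $A$ has eigenvalues $\alpha\pm i\beta$ with $\beta>0$, and put
$\lambda=\alpha/\beta$. After a linear change in $\R^2$ and the substitution
$z\mapsto\beta z$, the group becomes $\C\rtimes\R$, with $z$ acting by
$e^{(\lambda+i)z}$. In this model, write a surface transverse to the horizontal
planes as $(r,z)\mapsto(\gamma(r,z),z)$, where
\begin{equation}\label{eq:gamma}
\gamma_r=\rho\,ie^{i\theta},\qquad V=\ip{\gamma_z}{e^{i\theta}},
\end{equation}
and $\rho>0$. Its Gauss map is proportional to
$(e^{i(\theta-z)},-e^{-\lambda z}V)$. Computing the Jacobian of
$(\theta-z,-e^{-\lambda z}V)$, we find that $\det B$ has the sign of
\begin{equation}\label{eq:J}
J=\theta_r(\lambda V-V_z)+(\theta_z-1)V_r .
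\end{equation}
At a point with $\theta_r=0$ we have $V_r=-\rho\theta_z$. Thus
\begin{equation}\label{eq:infl}
J=\rho\,\theta_z(1-\theta_z)\qquad\text{wherever }\theta_r=0 .
\end{equation}

\begin{theorem}\label{thm:semi}
Let $f$ be an Alexandrov embedded Gauss sphere in $\R^2\rtimes_A\R$. Then $f$ is
an embedding in each of the following cases.
\begin{enumerate}[(1)]
\item $A$ has real eigenvalues.
\item $A$ has eigenvalues $\alpha\pm i\beta$ with $\beta>0$, and the oscillation
of $z\circ f$ is at most $2\pi/\beta$.
\item $A$ has eigenvalues $\alpha\pm i\beta$ with $\beta>0$, the mean curvature
$H$ is constant, and $\int_{-1}^1(2H+w\tr A)^{-1}\,dw\leq\pi/\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hook}, it suffices to rule out hooks. Along a slice
$[e_1,e_2]=-\cos\varphi\,Ae_1$. So $\tau=q(\vartheta)\cos^2\varphi$, where
\[
q(\vartheta)=-A_{12}\cos^2\vartheta+(A_{11}-A_{22})\cos\vartheta\sin\vartheta
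+A_{21}\sin^2\vartheta .
\]
This quadratic form has determinant $\det A-(\tr A)^2/4$.

In case (1), $q$ has a zero $\vartheta_0$. Consider the preimage under $G$ of the
great circle formed by the meridians $\vartheta\in\vartheta_0+\pi\Z$. On this
connected curve $B$ is symmetric, and so it is positive definite by
Lemma~\ref{lem:trans}. By~\eqref{eq:slice}, $\vartheta'>0$ whenever
$\vartheta\in\vartheta_0+\pi\Z$. Therefore $\vartheta$ cannot decrease by $\pi$.

In case (2) we use the model $\C\rtimes\R$, in which $z\circ f$ has oscillation
at most $2\pi$. Parameterize the slices so that
$\theta(r+2\pi,z)=\theta(r,z)+2\pi$, and define
\[
o(z)=\max_{r\leq r'}\big(\theta(r,z)-\theta(r',z)\big)\geq0 .
\]
This function is locally Lipschitz. It vanishes near the two extreme heights,
where the slices are convex. If $o(z)>0$, then $\theta_r=0$ at both points of
each maximizing pair, and~\eqref{eq:infl} gives $0<\theta_z<1$ at these points.
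Hence $|o'|\leq1$ almost everywhere. It follows that $o<\pi$, so there are no
hooks.

In case (3), $q$ is definite with determinant $\beta^2$, so the integral of
$1/|q|$ over any interval of length $\pi$ is $\pi/\beta$. Put $w=\sin\varphi$,
and recall that $2H>|\tr A|$. By~\eqref{eq:key} and~\eqref{eq:slice},
$(2H+w\tr A)\vartheta'+q\,w'>0$ along each slice. That is,
\[
\frac{\vartheta'}{|q(\vartheta)|}+\operatorname{sign}(q)\,\frac{w'}{2H+w\tr A}>0 .
\]
Integration along a hook would give
$\pi/\beta<\int_{-1}^1(2H+w\tr A)^{-1}dw$, contrary to the hypothesis.
\end{proof}

The last integral equals $1/H$ if $\tr A=0$, and $\operatorname{arccoth}H$ if
$\tr A=2$. So Theorems~\ref{thm:mmpr} and~\ref{thm:semi} prove cases (1), (2)
and~(3) of Theorem~\ref{thm:B}.

\section{Embeddedness of constant mean curvature spheres in $\SL$.}\label{sec:sl}

In this section $X$ is $\SL$, with the notation of Subsection~\ref{ss:sl}. We
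slice a sphere by all the subgroups $P_s$ at once.

\begin{lemma}\label{lem:contact}
Suppose that the sphere of constant mean curvature $H_1>0$ in $X$ is not
embedded. Then there are a sphere $f\colon S\looparrowright X$ of constant mean
curvature $H\geq H_1$ and distinct points $p,q\in S$ such that:
\begin{enumerate}[(1)]
\item $f(p)=f(q)$ is the identity element $e$, and $G(q)=-G(p)$.
\item For every $s$, the set $f^{-1}(P_s)$ is a slice, and its arc $I_s$ from $p$
to $q$ is a hook.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:mmpr}, there is a largest $H$ whose sphere $f$ is not
embedded, and $f$ is a smooth limit of embedded spheres $f_l$. In particular, the
sheets of $f$ are tangent at each double point. Translate one double point to
$e$. Then $f^{-1}(P_0)$ has more than one point, so it is a slice. Its image is a
non-simple limit of the simple curves $f_l(S)\cap P_0$.

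Apply Lemma~\ref{lem:plane}(1) in the half-plane $P_0$. Along a subsequence, the
ends of the segments converge to points $p,q\in S$ with $f(p)=f(q)$, at which the
slice has opposite tangent vectors. Thus $p\neq q$ and $G(q)=-G(p)$.

Suppose that infinitely many segments lie inside the curves. Near $p$ and $q$,
the sheets of $f_l$ are then disjoint graphs whose mean curvature vectors point
toward each other. In the limit the two graphs touch, and comparing their mean
curvatures gives $H\leq-H$, which is false. So the segments lie outside, and we
can label $p,q$ so that $I_0$ is a hook.

After a left translation by an element of $P_0$, we have $f(p)=e$. Each
$f^{-1}(P_s)$ contains $p$ and $q$, so it is a slice. The turning of $I_s$ is
continuous in $s$, and it is an odd multiple of $\pi$ because $G(q)=-G(p)$. Hence
it is always $-\pi$.
\end{proof}

The next result, together with Lemma~\ref{lem:contact}, proves case~(4) of
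Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:sl}
In the situation of Lemma~\ref{lem:contact}, $\Lambda<\pi$ and
$HT<2\cos(\Lambda/2)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a curve transverse to a flow.} Fix $\epsilon\in\{1,-1\}$. On the
strip $\R\times[-\pi/2,\pi/2]$ define
\[
\nu(s,\varphi)=\epsilon\cos\varphi\,m(s)+\sin\varphi\,n(s),\qquad
\Theta(s,\varphi)=f\big(G^{-1}(\nu(s,\varphi))\big)\cdot s-s .
\]
Both are $2\pi$-periodic in $s$. The number $s$ lies strictly between the
extreme values of $\Pi_s\circ f$. So $\Theta>0$ on the upper edge of the strip,
and $\Theta<0$ on the lower edge. Let $Z=\Theta^{-1}(0)$. The points of $Z$ with
abscissa $s$ correspond to the points of the slice $f^{-1}(P_s)$ at which $G$ has
the same longitude as $\epsilon m(s)$.

At $G^{-1}(\nu)$ we have $e_1=-\epsilon\hat k$ and $e_2=\partial_\varphi\nu$.
By~\eqref{eq:frame} and~\eqref{eq:L},
\[
d\nu=\kappa\cos\varphi\,ds\;e_1+(d\varphi-\epsilon\omega\,ds)\,e_2,\qquad
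\tau=\ip\nu{L\nu}=a\kappa\cos^2\varphi .
\]
Write the differential of $f\circ G^{-1}\circ\nu$ as $\xi_1e_1+\xi_2e_2$. Then
$\ip{d\nu}{e_l}=\xi_1b_{1l}+\xi_2b_{2l}$. Solving for $\xi_2$ and
using~\eqref{eq:dPi}, we obtain
\begin{equation}\label{eq:dTheta}
\begin{aligned}
(\det B)\,\xi_2&=b_{11}(d\varphi-\epsilon\omega\,ds)-b_{12}\,\kappa\cos\varphi\,ds,\\
d\Theta&=j\,(ds+a\cos\varphi\;\xi_2)-ds .
\end{aligned}
\end{equation}
Consider the vector field
\[
W=-a\cos\varphi\,\partial_s+(2H-\epsilon a\omega\cos\varphi)\,\partial_\varphi .
\]
We have $(\det B)\,\xi_2(W)=2Hb_{11}+\tau b_{12}$, so $\xi_2(W)\geq1$
by~\eqref{eq:key}. Therefore
\[
d\Theta(W)\geq a\cos\varphi .
\]
Since $\Theta$ is bounded, $\int\cos\varphi\,dt$ is bounded along each orbit of
$W$. As $H>0$, every orbit runs from the lower edge to the upper edge in finite
time, and it crosses $Z$ exactly once, transversely. So $Z$ is a connected
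regular curve, invariant under $s\mapsto s+2\pi$. Orient $Z$ by the tangent
vector $(\Theta_\varphi,-\Theta_s)$. Then $Z$ crosses the orbits from left to
right, and its projection to the $s$-axis has degree one.
By~\eqref{eq:dTheta} and~\eqref{eq:slice}, the sign of $ds$ along $Z$ is the sign
of $b_{11}$, which is the sign of $\vartheta'$ on the corresponding slice.

\emph{Step 2: an arc of $Z$ runs backward.} Let $Z'$ be the set of
$(s,\varphi)\in Z$ for which $G^{-1}(\nu(s,\varphi))$ is interior to $I_s$. Call
a point of $Z$ \emph{marked} if $\nu=\pm G(p)$ there. The set $Z'$ is open and
closed in the complement of the marked points.

For generic $s$, the signed number of points of $Z'$ over $s$ is the signed
number of times that $\vartheta$ passes the longitude of $\epsilon m(s)$ along
$I_s$. Since $I_s$ is a hook and $n\times\epsilon m=-\epsilon\hat k$, this number
is
\begin{equation}\label{eq:deg}
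-1\ \text{ if }\ \epsilon\ip{G(p)}{k(s)}<0,\qquad
0\ \text{ if }\ \epsilon\ip{G(p)}{k(s)}>0 .
\end{equation}
Suppose that $\ip{G(p)}{k(s)}$ has no zeros. Then there are no marked points, and
$Z'$ is either empty or all of $Z$. The signed number is $0$ or $1$, which
contradicts~\eqref{eq:deg} for one choice of $\epsilon$.

So the trigonometric polynomial $\ip{G(p)}{k(s)}$, which has degree one, has
zeros. They are simple, because $G(p)\neq\pm n(s)$. Hence it is positive exactly
on $(s_1,s_2)+2\pi\Z$, for some $s_1,s_2$ with $0<s_2-s_1<2\pi$.

From now on take $\epsilon=-1$. Since $\ip{k'}m>0$, the marked points are, modulo
$2\pi$, one point $\hat p=(s_2,\varphi_p)$ with $\nu=G(p)$ and one point
$\hat q=(s_1,\varphi_q)$ with $\nu=G(q)$. They divide the circle $Z/2\pi\Z$ into
two arcs. By~\eqref{eq:deg}, $Z'/2\pi\Z$ is exactly one of these, and it lifts to
an arc of $Z$ that runs from $\hat p$ to $\hat q$.

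Consequently the orbit of $\hat q$ lies to the right of the orbit of $\hat p$.
For $\epsilon=-1$, the orbits are graphs of decreasing functions $s=s(\varphi)$.
Thus the orbit of $\hat p$ reaches $s=s_1$ at a latitude $\varphi_*$ with
\begin{equation}\label{eq:order}
\varphi_p<\varphi_*<\varphi_q .
\end{equation}

\emph{Step 3: two facts of spherical geometry.} Let
$\ell=\int_{s_1}^{s_2}\omega\,ds$. Neither $G(q)$ nor $-G(q)$ lies in
$\mathcal C$. The convex hull of $\mathcal C\cup\{G(q)\}$ is bounded by the arc
$n([s_1,s_2])$ and by the two geodesic segments from $G(q)$ to $n(s_1)$ and
$n(s_2)$. These segments have lengths $\pi/2-\varphi_q$ and $\pi/2+\varphi_p$.
The perimeter of convex sets is monotone under inclusion, so
\begin{equation}\label{eq:string}
(\pi/2-\varphi_q)+(\pi/2+\varphi_p)\geq\Lambda-\ell .
\end{equation}

The second fact is that $s_2-s_1>\pi$. Write $s_2=s_0-\delta$ and
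$s_1+2\pi=s_0+\delta$, with $0<\delta<\pi$. The vector
$v=\cos\delta\,u(s_0\pm\delta)\mp\sin\delta\,u'(s_0\pm\delta)$ is the same for
both signs, and $\ip v{k(s)}=\cos(s-s_0)-\cos\delta$. So $G(q)$ is a positive
multiple of $v$. The function $N=|u|$ is the support function of a centered
ellipse; it is $\pi$-periodic and $N+N''>0$. With $\sigma=\pi/2-\delta$ and
$s_*=s_0+\pi/2$, we get
\begin{align*}
\ip v{n(s_1)+n(s_2)}
&=\Big[N(s_*+t)\sin t+N'(s_*+t)\cos t\Big]_{t=-\sigma}^{t=\sigma}\\
&=\int_{-\sigma}^{\sigma}(N+N'')(s_*+t)\cos t\,dt .
\end{align*}
The left side equals $|v|(\sin\varphi_q-\sin\varphi_p)$, which is positive
by~\eqref{eq:order}. Hence $\sigma>0$, that is, $s_2-s_1>\pi$. In particular
$\int_{s_1}^{s_2}ds/a>T/2$.

\emph{Step 4: conclusion.} Along the orbit of $\hat p$,
\begin{equation}\label{eq:orbit}
|d\varphi|=\Big(\frac{2H}{a\cos\varphi}+\omega\Big)|ds| .
\end{equation}
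So $\varphi_q-\varphi_p>\ell$, and~\eqref{eq:string} gives $\Lambda<\pi$. Put
$c=\sin(\Lambda/2)$, and integrate $\max\{\cos\varphi,c\}$ over
$[-\pi/2,\pi/2]$. The result is $2\cos(\Lambda/2)+c\Lambda$.
By~\eqref{eq:orbit} and Step~3, the interval $[\varphi_p,\varphi_*]$ contributes
more than $HT+c\ell$. By~\eqref{eq:string}, the complement of
$[\varphi_p,\varphi_q]$ contributes at least $c(\Lambda-\ell)$. Therefore
$HT<2\cos(\Lambda/2)$.
\end{proof}

\begin{lemma}\label{lem:cheeger}
$\Ch(X)\geq4\sin(\Lambda/4)/T$.
\end{lemma}

\begin{proof}
For $|s|\leq\pi/2$ put
\[
l(s)=\int_0^s\omega,\qquad r(s)=\int_0^s\frac1a,\qquad
w(s)=\sin l(s)-\frac{4\sin(\Lambda/4)}T\,r(s).
\]
Since $c_1\geq c_2$, the function $dl/dr=|k|/|u|$ is nonincreasing on
$[0,\pi/2]$. So $l/\Lambda\geq r/T$ there, and the concavity of the sine gives
$0\leq w\leq\sin l$. The function $w$ is odd and vanishes at $\pm\pi/2$. Hence it
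extends to a $\pi$-periodic $C^1$ function with $|w|<1$.

Regard $s$ as the function $x\mapsto x^{-1}\cdot0$ on $X$. Its gradient is
$-a\,n(s)$. Consider the unit vector field $Y=\sqrt{1-w^2}\,m+w\,n$ on $X$. Left
invariant fields are divergence free, so~\eqref{eq:frame} gives
\[
\operatorname{div}Y=-a\ip n{dY/ds}=-aw'+a\omega\sqrt{1-w^2}.
\]
For $|s|\leq\pi/2$ this equals
$4\sin(\Lambda/4)/T+a\omega(\sqrt{1-w^2}-\cos l)$. By periodicity,
$\operatorname{div}Y\geq4\sin(\Lambda/4)/T$ everywhere. The divergence theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:mmpr} and Lemma~\ref{lem:cheeger}, every constant mean
curvature sphere has $HT>2\sin(\Lambda/4)$. If $\Lambda\geq2\pi/3$, then
$2\sin(\Lambda/4)\geq1\geq2\cos(\Lambda/2)$, and Theorem~\ref{thm:B} applies.
Finally, the points $n(\pm\pi/2)$ are at distance $2\arctan\sqrt{|c_3|/c_2}$. So
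$\Lambda\geq4\arctan\sqrt{|c_3|/c_2}$, which is at least $2\pi/3$ when
$3|c_3|\geq c_2$.
\end{proof}

\section{Non-embedded Gauss spheres.}\label{sec:ex}

\subsection{The Heisenberg group.}

\begin{example}\label{ex:nil}
In exponential coordinates on $\mathrm{Nil}_3$, take the metric with left
invariant orthonormal frame $\partial_x-\frac y2\partial_z$,
$\partial_y+\frac x2\partial_z$, $\partial_z$. Let $g(t)=(t-2t^3)/14$. The
map~\eqref{eq:nil} is an immersion because $g'(0)\neq0$, and it identifies the
circles $t=\pm1/\sqrt2$. Its tangent planes are the kernels of
$g'(t)(x\,dx+y\,dy)+t\,dz$. So $G$ is proportional to
\[
\big((g'(t)+it/2)(x+iy),\ t\big)\in\C\times\R .
\]
This map commutes with rotations about the vertical axis. It is regular at the
poles, and also on the equator because $g'(0)\neq0$. In terms of $s=t^2$, the
squared cotangent of its latitude is
\[
\frac{1-s}4+\frac1{196}\Big(\frac1s-13+48s-36s^2\Big).
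\]
The derivative of this function is less than $-1/4+48/196<0$. Hence $G$ is
regular everywhere, and so it is a diffeomorphism.
\end{example}

\begin{remark}\label{rem:gap}
The proof of~\cite[Theorem~3.4]{MMP}, which contains \cite[Theorem~1.2]{MMP},
infers that a closed plane curve is simple from its being a union of two graphs
over each coordinate axis. This inference is not valid, since two increasing
graphs with the same ends may cross.
\end{remark}

\subsection{Alexandrov embedded examples.}
Fix $\lambda\in\R$ and work in the model $\C\rtimes\R$ of
Section~\ref{sec:semi}. We will prescribe the angle $\theta(r,z)$. Call $\gamma$
\emph{admissible} if it satisfies~\eqref{eq:gamma} with a real function $\rho$ of
any sign. The admissible maps form a vector space, and both $\rho$ and $J$ depend
linearly on $\gamma$. Every function $h(\theta,z)$ gives an admissible map
$\gamma=(h+ih_\theta)e^{i\theta}$, for which
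\begin{equation}\label{eq:support}
\rho=\theta_r\,(h+h_{\theta\theta}),\qquad J=\theta_r\,\mathcal Qh,\qquad
\mathcal Qh:=\lambda h_z-h_{zz}-h_{z\theta}.
\end{equation}
If $h=e^{\lambda\theta}K(y,z)$ with $y=\theta-z/2$, then
$h+h_{\theta\theta}=e^{\lambda\theta}\mathcal PK$ and
$\mathcal Qh=e^{\lambda\theta}\Box K$, where
\[
\mathcal P=(\partial_y+\lambda)^2+1,\qquad
\Box=\tfrac14\partial_y^2-\partial_z^2 .
\]

\begin{lemma}\label{lem:K}
Let $\eta>0$ be small, depending on $\lambda$. Let $\delta(z)\geq0$ be a $C^1$
function with $|\delta'|<1/2$, $\delta(0)>\pi/2$, and $\delta(z)=0$ for
$|z|\geq\pi+\eta$. Put $d_-=y+\delta(z)$ and $d_+=2\pi+\delta(z)-y$. Then there
is a smooth function $K$ on the strip $|z|<\pi+2\eta$ such that:
\begin{enumerate}[(1)]
\item $K>0$ and $\mathcal PK>0$ where $d_-,d_+>0$, and $K=0$ elsewhere.
\item $\Box K\geq0$, with strict inequality on the collars
$C_\pm=\{0<d_\pm<\eta,\ |z|<\pi+2\eta\}$.
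\end{enumerate}
\end{lemma}

\begin{proof}
For $b<1$ close to $1$, the first positive critical point $y_1$ of
$e^{-\lambda y}\sin(by)$ is less than $\pi$. Extend this function from $[0,y_1]$
by constants, and normalize it to have maximum $1$. The result $\psi_0$ satisfies
$\mathcal P\psi_0\geq(1-b^2)\psi_0$ as a distribution. Convolve it with a bump
function that is positive exactly on a short interval with left end $0$. If
$\eta$ is small, we obtain a smooth nondecreasing function $\psi$ with
$\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[\pi-10\eta,\infty)$, $\psi'(y)>0$ for
small $y>0$, and $\mathcal P\psi\geq(1-b^2)\psi$.

Let $\mu$ be a smooth probability density on $\R^2$ that is positive exactly on
$C_-$, with mass at least $1-\ve$ in $\{|z|<\eta\}$. Define
\[
K_-(y,z)=\int\psi(t)\,\mu(y_0,z_0)\,dy_0\,dz_0,\qquad t=y-y_0-\tfrac12|z-z_0| .
\]
This is a convolution, so it is smooth and $\mathcal PK_-\geq(1-b^2)K_-$.
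Moreover, $\Box\,\psi(y-|z|/2)$ is the measure $\psi'(y)\,dy$ on the line $z=0$.
Hence $\Box K_-=\int\psi'(y-y_0)\mu(y_0,z)\,dy_0$, which is nonnegative, and
positive on $C_-$.

On the strip we have $0\leq\delta(z)-(\pi-|z|)/2\leq\eta$. Together with
$|\delta'|<1/2$, this gives, for $(y_0,z_0)\in C_-$,
\[
d_-(y,z)-2\eta-|z_0|\leq t<d_-(y,z).
\]
Therefore:
\begin{enumerate}[(a)]
\item $K_-$ vanishes exactly where $d_-\leq0$, and $K_-=1$ where
$d_-\geq2\pi-6\eta$.
\item $K_-\geq(1-\ve)\psi(3\eta)$ where $d_-\geq6\eta$.
\item $K_--1$ and $\mathcal P(K_--1)$ are $O(\ve)$ where $d_-\geq\pi$.
\end{enumerate}
Reflecting by $y\mapsto2\pi-y$ and using $-\lambda$ in place of $\lambda$, we get
a function $K_+$ with the same properties relative to $d_+$.

Put $K=K_-+K_+-1$, so that (2) holds. Note that $d_-+d_+\geq2\pi$. By (a),
$K=K_\pm$ where $d_\pm\leq6\eta$. At the remaining points both $d_\pm$ exceed
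$6\eta$, and one of them is at least $\pi$. So (b) and (c) give $K>0$ and
$\mathcal PK>0$ there, if $\ve$ is small. This proves~(1).
\end{proof}

\begin{proposition}\label{prop:ex}
For every $\lambda\in\R$ and $\eta>0$, the slab $|z|<\pi+2\eta$ of $\C\rtimes\R$
contains an Alexandrov embedded Gauss sphere that is not embedded.
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small.

\emph{Step 1: the angle.} Let $\theta(r,z)=z/2+r-\sigma(z)\sin r$. Here $\sigma$
is smooth and positive, with $\sigma>1$ for $|z|<\pi+\eta$ and $\sigma<1$ for
$|z|>\pi+\eta$. Where $\sigma\geq1$, put
\[
r_0=\arccos(1/\sigma),\qquad \delta=\sqrt{\sigma^2-1}-r_0,
\]
and put $r_0=\delta=0$ elsewhere. We have $d\delta/d\sigma=\sin r_0$. So we can
choose $\sigma$ in such a way that $\delta$ is as in Lemma~\ref{lem:K}: take
$\sigma$ linear near $\pm(\pi+\eta)$, and prescribe $\delta$ in between.

Modulo $2\pi$ in $r$, the set $\{\theta_r\leq0\}$ is
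\[
M=\{|r|\leq r_0(z),\ |z|\leq\pi+\eta\}.
\]
Where $\theta_r=0$, we have $|\theta_z-1/2|=|\delta'|<1/2$. The map
$(r,z)\mapsto(y,z)$ sends $\{r_0<r<2\pi-r_0\}$ diffeomorphically onto
$\{d_-,d_+>0\}$.

\emph{Step 2: an annulus with $\rho,J>0$.} We add three admissible maps, each
$2\pi$-periodic in $r$.

Let $\gamma^1$ be given by $h^1=e^{\lambda\theta}K$ for $r_0\leq r\leq2\pi-r_0$,
and let it vanish on $M$. It is smooth, since $K$ vanishes to infinite order
where $d_\pm=0$. By~\eqref{eq:support}, it has $\rho,J\geq0$, with strict
inequalities over the collars.

Choose a function $R(z)$ with $R>0$ and $\lambda R'-R''>0$ on the strip, and let
$\gamma^3=Re^{i\theta}$. For this map, $\rho$ and $J$ are positive multiples of
$\theta_r$.

The admissible map $\int_0^rie^{i\theta}dr$ has $\rho=1$. By~\eqref{eq:infl}, it
has $J>0$ where $\theta_r=0$. So, for a large constant $C$, the map
$\gamma^0=\int_0^rie^{i\theta}dr-C\gamma^3$ has $\rho,J>0$ on $M$, and hence on a
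neighborhood $U$ of $M$. Shrink $U$ so that $U-(M\cup\{r=0\})$ lies over the
collars. Take $\chi\in C^\infty_c(U)$ with $\chi=1$ near $M$. The map
\[
\gamma^2=\chi\gamma^0+i\,\frac{\chi_r}{\theta_r}\ip{\gamma^0}{e^{i\theta}}\,e^{i\theta},
\]
extended periodically, is admissible.

Fix $z_1\in(\pi+\eta,\pi+2\eta)$ such that $\chi=1$ near $\{r=0,\ |z|\leq z_1\}$,
and restrict to $|z|\leq z_1$. The support of $d\chi$ is then a compact set on
which $\gamma^1$ has $\rho,J>0$. So for small $\ve_1>0$ the map
$\gamma^1+\ve_1\gamma^2$ has $\rho,J\geq0$, with strict inequalities on $M$. If
$0<\ve_2\ll\ve_1$, then
\[
\gamma=\gamma^1+\ve_1\gamma^2+\ve_2\gamma^3
\]
has $\rho,J>0$ everywhere. Its slices with $|z|>\pi+\eta$ are strictly convex.

\emph{Step 3: the slices.} We claim that, for small $\ve_1,\ve_2$, no slice has a
subarc of turning $\pi$ whose ends have the same image. At the ends of such an
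arc, the values of $\ip\gamma{e^{i\theta}}$ add up to zero. If the claim failed,
then letting $\ve_1,\ve_2\to0$ we would find a height $z$ and parameters
$r\leq r'\leq r+2\pi$ with $\theta(r')-\theta(r)=\pi$, at both of which the
nonnegative function $\ip{\gamma^1}{e^{i\theta}}$ vanishes. Then $r$ and $r'$ lie
in $[-r_0,r_0]+2\pi\Z$. If they lie in the same interval, then
$\theta(r')\leq\theta(r)$. If they lie in consecutive intervals, then
$\theta(r')\geq\theta(r)+2\pi$. This proves the claim. By
Lemma~\ref{lem:plane}(2), the slices bound a smooth family of immersed disks.

At $z=0$, the function $h=h^1$ is positive on a $\theta$-interval of length
$2\pi+2\delta(0)$ and vanishes at its ends. The polar angle of $\gamma^1$ is
$\theta+\arctan(h_\theta/h)$. Its derivative
$h(h+h_{\theta\theta})/(h^2+h_\theta^2)$ is positive. So $h_\theta/h$ has limits
at the two ends, and these are $+\infty$ and $-\infty$ because
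$\log h\to-\infty$. The polar angle thus increases by $\pi+2\delta(0)>2\pi$.
Hence $\gamma^1(\cdot,0)$ has winding number at least $2$ about some point near
the origin. For small $\ve_1,\ve_2$ so does $\gamma(\cdot,0)$, which is therefore
not simple.

\emph{Step 4: the caps.} Fix $z_2\in(\pi+\eta,z_1)$. Near this height the slices
have a support function $h(\theta,z)$ with $h+h_{\theta\theta}>0$ and
$\mathcal Qh>0$. After a horizontal left translation, $h>0$. Let $g_0$ satisfy
$g_0=1$ on $(-\infty,0]$, $g_0(1)=0$ and $g_0'(t)=-\zeta(t)/\sqrt{1-t}$, where
$\zeta\geq0$ is smooth, nondecreasing, and constant near $1$. Then
$g(z)=g_0((z-z_2)/\ve)$ satisfies $-g''\geq|g'|/(2\ve)$. So for small $\ve$,
\[
\mathcal Q(gh)=g\,\mathcal Qh-g''h+g'(\lambda h-2h_z-h_\theta)>0
\qquad\text{for }z_2\leq z<z_2+\ve .
\]
Put $s=z_2+\ve-z$, so that $g=c\sqrt s$ for small $s$, with $c>0$. Replace $h$ by
$\tilde h=\chi h+1-\chi$, where now $\chi(s)\in[0,1]$ is a logarithmic cutoff that
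vanishes near $s=0$ and equals $1$ outside a small interval. On that interval,
\[
\mathcal Q(g\tilde h)=c\,s^{-3/2}\big(\tilde h/4+O(s+s|\chi'|+s^2|\chi''|)\big)>0 .
\]
The slices given by $g\tilde h$ are strictly convex. They close up the surface
with a paraboloid of revolution, at whose vertex $B$ is nondegenerate.

Close the lower end in the same way. The Gauss map of the resulting sphere is a
local diffeomorphism, hence a diffeomorphism. By Step~3 the sphere is not
embedded. The disks of Step~3 and the convex disks in the caps show that it is
Alexandrov embedded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}.}
We first explain how examples pass from one group to another. Let
$\mathfrak g_\ve$ be Lie algebra structures on $\R^3$ that depend smoothly on
$\ve$, with simply connected groups $X_\ve$. Define $\Psi_\ve\colon\R^3\to X_\ve$
by $\Psi_\ve(x,y,z)=\exp(xE_1+yE_2)\exp(zE_3)$. The pullback by $\Psi_\ve$ of the
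left invariant Maurer--Cartan form depends smoothly on $\ve$. Suppose that
$\Psi_0$ is a diffeomorphism and that $\Psi_0\circ f$ is a Gauss sphere. For
small $\ve$, the map $\Psi_\ve$ is an immersion on a ball containing $f(S)$, and
$\Psi_\ve\circ f$ is a Gauss sphere. It has all the double points of $f$, and it
is Alexandrov embedded if $f$ is.

\emph{Item (1).} In $\R^3$, and in the half-space model of $\Hy^3$, the left
invariant Gauss map is the Euclidean one, so Hadamard's theorem applies. These
are the only groups in which every plane of $\mathfrak g$ is a
subalgebra~\cite[Example~1.7]{Mi}. In any other group there is a basis of the
form $U,V,[U,V]$. As $\ve\to0$, the structure constants in the basis
$\ve U,\ve V,\ve^2[U,V]$ converge to those of $\mathrm{Nil}_3$. So
Example~\ref{ex:nil} gives a non-embedded Gauss sphere in $X$.

\emph{Items (2) and (3).} The embeddedness assertions are cases (1) and~(2) of
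Theorem~\ref{thm:semi}. Proposition~\ref{prop:ex} gives the required examples in
every semidirect product with non-real eigenvalues. For $\SL$, transfer the
example with $\lambda=0$ along the family of structure constants $(1,1,-\ve)$,
which is $\EE$ at $\ve=0$. \qed

\begin{remark}
The proofs of Theorems~\ref{thm:semi}(3) and~\ref{thm:sl} use the mean curvature
only through the pointwise identity~\eqref{eq:key}. We expect that the ranges
left in Remark~\ref{rem:open} will require the second order elliptic equation
satisfied by $G$. For semidirect products, Lemma~\ref{lem:hook} shows that a
negative answer to the following question would settle the conjecture:
\emph{can a constant mean curvature sphere have a hook?}
\end{remark}

\begin{thebibliography}{10}

\bibitem{AR} U.~Abresch and H.~Rosenberg, Generalized Hopf differentials,
\emph{Mat. Contemp.} 28 (2005), 1--28.

\bibitem{DM} B.~Daniel and P.~Mira, Existence and uniqueness of constant mean
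curvature spheres in $\mathrm{Sol}_3$, \emph{J. Reine Angew. Math.} 685 (2013),
1--32.

\bibitem{EM} J.~M. Espinar and P.~Mira, The isoperimetric problem in the
Riemannian Heisenberg $3$-space, arXiv:2611.08309.

\bibitem{Ka} W.~Kaplan, Close-to-convex schlicht functions, \emph{Michigan Math.
J.} 1 (1952), 169--185.

\bibitem{Me} W.~H. Meeks III, Constant mean curvature spheres in
$\mathrm{Sol}_3$, \emph{Amer. J. Math.} 135 (2013), 763--775.

\bibitem{MMP} W.~H. Meeks III, P.~Mira and J.~P\'erez, Embeddedness of spheres in
homogeneous three-manifolds, arXiv:1601.06619. All statements cited refer to the
arXiv text.

\bibitem{MMPR1} W.~H. Meeks III, P.~Mira, J.~P\'erez and A.~Ros, Constant mean
curvature spheres in homogeneous three-spheres, \emph{J. Differential Geom.} 120
(2022), 307--343.

\bibitem{MMPR2} W.~H. Meeks III, P.~Mira, J.~P\'erez and A.~Ros, Constant mean
curvature spheres in homogeneous three-manifolds, \emph{Invent. Math.} 224
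(2021), 147--244. Numbering as in arXiv:1706.09394.

\bibitem{MP} W.~H. Meeks III and J.~P\'erez, Constant mean curvature surfaces in
metric Lie groups, \emph{Contemp. Math.} 570 (2012), 25--110.

\bibitem{Mi} J.~Milnor, Curvatures of left invariant metrics on Lie groups,
\emph{Adv. Math.} 21 (1976), 293--329.

\end{thebibliography}
\end{document}
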